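# The optimal modulus of continuity of random walk local times on an arbitrary finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon proved that, under uniform volume doubling, local times of random walks on finite graphs have modulus of continuity $\sqrt{R(1+\log(1/R))}$ in the resistance metric $R$. We remove all geometric hypotheses and identify the optimal modulus for every finite weighted graph, with upper and lower bounds whose constants are universal. In particular, Croydon's conclusion holds if and only if packing numbers grow polynomially, and his modulus is sharp on every family of unweighted graphs of unbounded resistance diameter. The lower bound rests on two further results: a comparison, in every seminorm, between local times and a Gaussian chaos, and a Sudakov-type minoration for discrete-time walks.

## 1. Introduction

### Setting

A *network* is a finite connected graph on a set $V$, $|V|\ge2$, with symmetric conductances $\mu_{xy}$. Loops are allowed. Put $\mu_x=\sum_y\mu_{xy}$ and $m=\sum_x\mu_x$. The discrete-time walk $X$ has transition matrix $P(x,y)=\mu_{xy}/\mu_x$ and local times
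$$L_t(x)=\mu_x^{-1}\,\#\{0\le s<t:X_s=x\}.$$
The continuous-time walk $Y$ follows $X$, waiting an independent mean-one exponential time before each step. Its local times are $\mathcal L_t(x)=\mu_x^{-1}\int_0^t\mathbf 1\{Y_s=x\}\,ds$.

Let $R$ be the effective resistance metric. **We scale the conductances so that $\max_{x,y}R(x,y)=1$.** This does not change the walk. If the original resistance diameter is $r$, it replaces $R,L,m$ by $R/r,L/r,mr$, which is the normalisation of [1].

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$.

A *modulus* is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(s)/\sqrt s$ is nonincreasing. This includes every positive nondecreasing concave function of $\sqrt s$. Put
$$\Phi_\omega(f)=\max_{x\ne y}\frac{|f(x)-f(y)|}{\omega(R(x,y))}.$$
A family of networks $(G_i)$ *admits* $\omega$ if, for every $T>0$,
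$$\lim_{\lambda\to\infty}\sup_i\max_z\mathbb P_z^{G_i}\Big(\max_{t\le Tm_i}\Phi_\omega(L_t)\ge\lambda\Big)=0.$$

Let $B(x,s)$ be the closed $R$-ball. For $0<\delta\le1$, let $N(\delta)\ge2$ be the largest size of a *$\delta$-separated* set, meaning one whose pairwise distances are at least $\delta$.

### Previous results

The main theorem of Croydon [1] says that a family with uniform volume growth and volume doubling (UVD) admits
$$\omega_0(s)=\sqrt{s(1+\log(1/s))}.$$
He expected this modulus to be sharp. Croydon, Hambly and Kumagai [2] proved convergence of local times for resistance forms under UVD.

The weakest general hypothesis I know for equicontinuity along a sequence of networks is due to Noda, in continuous time [3] and discrete time [4]. In terms of covering numbers $N_i'$, it asks that for some $\alpha<1/2$,
$$\lim_{l\to\infty}\limsup_{i\to\infty}\sum_{k\ge l}N_i'(2^{-k})^2\exp(-2^{\alpha k})=0.$$
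These are all sufficient conditions only.

For a single continuous-time symmetric process, Marcus and Rosen [5] proved that local times are jointly continuous exactly when the associated Gaussian process is continuous. They also transferred almost sure moduli from the Gaussian process to the local times. Almost sure upper moduli in terms of majorizing measures appear in [6, 7]. These results concern infinitesimal scales, and do not give converse estimates that are uniform over finite graphs or valid in discrete time. Universal two-sided estimates in terms of the Gaussian free field were proved for cover and blanket times by Ding, Lee and Peres [8].

### New results

For a probability measure $\nu$ on $V$, define
$$I_\nu(x,\delta)=\int_0^\delta\sqrt{\log\frac1{\nu(B(x,s))}}\;\frac{ds}{\sqrt s},\qquad \gamma(\delta)=\inf_\nu\max_xI_\nu(x,\delta).$$
The function $\gamma$ depends only on the metric space $(V,R)$. We will check the standard bounds
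$$\sqrt{\delta\log N(\delta)}\lesssim\gamma(\delta)\lesssim\int_0^\delta\sqrt{\frac{\log N(s)}s}\,ds.\tag{1}$$
Thus $\gamma>0$, and the substitution $s=\delta s'$ shows that $\gamma$ is a modulus.

For a seminorm $\Phi$ on $\mathbb R^V$, put
$$\Lambda_\Phi(T)=\max_z\mathbb E_z\max_{t\le Tm}\Phi(L_t).$$
Define $\Lambda^c_\Phi(T)$ in the same way using $\mathcal L$. For $\Phi=\Phi_\omega$ we write $\Lambda_\omega$ and $\Lambda^c_\omega$.

**Theorem 1.** For every network with $|V|\ge3$, every modulus $\omega$ and every $T\ge1$,
$$\sqrt T\,\sup_{\delta\le1}\frac{\gamma(\delta)}{\omega(\delta)}\ \lesssim\ \Lambda_\omega(T)\ \lesssim\ \Lambda^c_\omega(T)\ \lesssim\ \big(\sqrt T+\gamma(1)\big)\sup_{\delta\le1}\frac{\gamma(\delta)}{\omega(\delta)}.$$
The last two inequalities also hold when $|V|=2$.

The two sides match whenever $T\gtrsim\gamma(1)^2$. The criteria below need no such restriction, because the lower bound itself controls $\gamma(1)$.

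Write $\operatorname{osc}_\delta f=\max_{R(x,y)\le\delta}|f(x)-f(y)|$. Call a family *equicontinuous* if, for all $T,\varepsilon>0$,
$$\lim_{\delta\to0}\sup_i\max_z\mathbb P^{G_i}_z\Big(\max_{t\le Tm_i}\operatorname{osc}_\delta L_t>\varepsilon\Big)=0.$$

**Corollary 2.** Let $(G_i)$ be any family of networks. In (a)–(c), the inequality is required for some $A<\infty$ and all $i$ and $\delta\in(0,1]$.

- **(a)** The family admits a modulus $\omega$ if and only if $\gamma_i(\delta)\le A\omega(\delta)$.
- **(b)** It admits $\omega_0$ if and only if $N_i(\delta)\le(2/\delta)^A$.
- **(c)** For $0\le\alpha<1$, it admits $s^{(1-\alpha)/2}$ if and only if $\log N_i(\delta)\le A\delta^{-\alpha}$.
- **(d)** Suppose $\sup_iN_i(\delta)<\infty$ for each $\delta$. Then the family is equicontinuous if and only if $\sup_i\gamma_i(\delta)\to0$ as $\delta\to0$.
- **(e)** Suppose that, before scaling, the $G_i$ are unweighted and have unbounded resistance diameters. Then every admitted modulus satisfies $\inf_\delta\omega(\delta)/\omega_0(\delta)>0$.

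UVD implies the condition in (b), by comparing volumes of disjoint balls. So (b) contains the main theorem of [1] and replaces its hypothesis by a necessary and sufficient one. Part (e) proves the expected sharpness.

Parts (c) and (d) go beyond Noda's range $\alpha<1/2$. For an example, take finite truncations of the tree whose level-$k$ edges have resistance $2^{-k}$ and whose level-$k$ vertices have $\lceil\exp(2^{\alpha k})\rceil$ children, with $1/2\le\alpha<1$.

The upper bound in Theorem 1 adapts the isomorphism and martingale method of [5]. The main work is the lower bound, which uses the next two theorems.

Fix a root $o$. Let $\eta,\eta'$ be independent Gaussian free fields pinned at $o$: they are centred, with $\eta_o=0$ and $\mathbb E(\eta_x-\eta_y)^2=R(x,y)$. Products of fields are pointwise. Start $Y$ at $o$, and put
$$\tau(u)=\inf\{t:\mathcal L_t(o)>u\},\qquad\mathcal L^u=\mathcal L_{\tau(u)}.$$
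Given a seminorm $\Phi$, write $[Z]_p=(\mathbb E\,\Phi(Z)^p)^{1/p}$.

**Theorem 3.** For every network, seminorm $\Phi$, $p\in[1,\infty)$ and $u\ge1$,
$$[\mathcal L^u-u]_p\asymp\sqrt u\,[\eta]_p+[\eta\eta']_p.\tag{2}$$
If $\Phi$ vanishes on constants, then for every $T\ge1$,
$$\Lambda^c_\Phi(T)\asymp\sqrt T\,[\eta]_1+[\eta\eta']_1.\tag{3}$$

**Theorem 4.** Let $|V|\ge3$. Let $S\subseteq V$ either have at least three points or be a pair of points at distance $1$. Put $\Phi_S(f)=\max_{x\ne y\in S}|f(x)-f(y)|/\sqrt{R(x,y)}$. Then for $T\ge1$,
$$\Lambda_{\Phi_S}(T)\gtrsim\sqrt{T\log|S|}.$$

## 2. Preliminaries

**Networks** (see [9]). We use Rayleigh monotonicity and, for $x\ne y$,
$$\frac1{\mu_x}\le\frac1{\sum_{z\ne x}\mu_{xz}}\le R(x,y)\le\frac1{\mu_{xy}}.$$
In particular $\mu_x\ge1$. Foster's theorem states that $\sum_x\sum_{y\ne x}\mu_{xy}R(x,y)=2(|V|-1)$.

The covariance $g$ of $\eta$ vanishes at $o$. On $V\setminus\{o\}$ it is the inverse of the restriction of $\Delta=\operatorname{diag}(\mu_x)-(\mu_{xy})$. Also, $g(x,y)$ is the mean local time at $y$ of the walk from $x$ before it hits $o$, and $g(x,x)=R(o,x)\le1$.

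**Gaussian facts** (see [10]). For any seminorm, $[\eta]_2\lesssim[\eta]_1$. Applying this conditionally on $\eta$, and then to the seminorm $f\mapsto\mathbb E\Phi(f\eta')$, gives $[\eta\eta']_2\lesssim[\eta\eta']_1$.

The Fernique–Talagrand majorizing measure theorem, for the metric $\sqrt R$, states that for nonempty $B\subseteq V$,
$$\mathbb E\max_{x\in B}\eta_x\asymp\inf_{\nu(B)=1}\max_{x\in B}I_\nu(x,\infty).\tag{4}$$

**Excursions.** Let $\sigma(u)$ be the number of steps made by time $\tau(u)$, and put $L^u=L_{\sigma(u)}$. Then $\sigma(u)$ is the time of the $K$th return of $X$ to $o$, where $K$ is Poisson with mean $u\mu_o$ and independent of $X$. An excursion from $o$ visits $x$ on average $\mu_x/\mu_o$ times, so
$$\mathbb EL^u(x)=\mathbb E\mathcal L^u(x)=u,\qquad\mathbb E\sigma(u)=\mathbb E\tau(u)=um.$$
Given the path $(X_0,\dots,X_{\sigma(u)})$, the variables $\mu_x\mathcal L^u(x)$ for $x\ne o$ are independent sums of $\mu_xL^u(x)$ standard exponentials. At the root, $\mathcal L^u(o)=u$ and $L^u(o)=K/\mu_o$.

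The generalised second Ray–Knight theorem [11] says that $\mathcal L^u+\frac12\eta^2\overset d=\frac12(\eta+\sqrt{2u})^2$, with $\eta$ independent of the walk. With $\chi=\frac12(\eta^2-\mathbb E\eta^2)$, this reads
$$(\mathcal L^u-u)+\chi\overset d=\sqrt{2u}\,\eta+\chi.\tag{5}$$
Hence $\mathcal L^u$ has covariance $2ug$. Conditional Jensen and $\operatorname{Var}L^u(o)=u/\mu_o$ then give, for $x\ne o$ and all $y$,
$$\|L^u(x)-u\|_2\le\sqrt{2uR(o,x)},\qquad\|L^u(x)-L^u(y)\|_2\le3\sqrt{uR(x,y)}.\tag{6}$$
These two bounds do not use the normalisation of $R$.

**Lemma 5.** Let $\Phi$ be a seminorm and $T\ge1$.

1. For a stopping time $\sigma$, possibly using independent randomness,
$$\mathbb E_z\max_{t\le\sigma}\Phi(L_t)\le\Big(1+\frac{2\mathbb E_z\sigma}{Tm}\Big)\Lambda_\Phi(T).$$
The same holds in continuous time.
2. $\Lambda_\Phi(T)\le3\Lambda_\Phi^c(T)$.
3. Put $F=\max_{t\le Tm}\Phi(L_t)$. If $\max_z\mathbb P_z(F>\lambda)\le\frac12$, then $\mathbb P_z(F>2k\lambda)\le2^{-k}$ for all $z$ and all integers $k\ge0$. In particular $\Lambda_\Phi(T)\le4\lambda$.

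*Proof.* (1) Cut time into blocks of length $n=\lfloor Tm\rfloor\ge Tm/2$. By the triangle inequality and the Markov property, the expectation is at most $\Lambda_\Phi(T)\sum_{j\ge0}\mathbb P_z(\sigma>jn)$. The sum is at most $1+\mathbb E_z\sigma/n$.

(2) Let $s_t$ be the time of the $t$th step of $Y$. Then $L_t=\mathbb E[\mathcal L_{s_t}\mid X]$. Apply Jensen's inequality, and then part 1 with the stopping time $s_n$.

(3) Under $\mathbb P_z$ we have $L_1=\mathbf 1_z/\mu_z$, so $\Phi(\mathbf 1_z/\mu_z)\le\lambda$ for every $z$. Thus, when $\Phi(L_t)$ first exceeds $a\ge0$, it is at most $a+\lambda$. The strong Markov property gives $\mathbb P_z(F>a+2\lambda)\le\frac12\mathbb P_z(F>a)$. ∎

By part 3 and Markov's inequality, the upper bound on $\Lambda_\omega(T)$ in Theorem 1 comes with exponential tails.

## 3. Proof of Theorem 3

The term $\chi$ occurs on both sides of (5), so the triangle inequality gives no lower bound when $\chi$ dominates. We overcome this by finding a fixed proportion of a squared free field inside the walk itself. The loop decomposition and determinant identity below are familiar from Wilson's algorithm and loop soups [12].

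Enumerate $V=\{x_0=o,x_1,\dots,x_n\}$.

**Lemma 6.** There are nonnegative random fields $U,\zeta_1,\dots,\zeta_n$ and a random vector $\epsilon\in\{0,1\}^n$ with the following properties. The objects $(U,\epsilon),\zeta_1,\dots,\zeta_n$ are independent, $U(x_i)=0$ whenever $\epsilon_i=0$, and
$$\mathcal L^u\overset d=U+\sum_i\epsilon_i\zeta_i,\qquad\sum_i\zeta_i\overset d=\tfrac12(\eta^2+\eta'^2).$$

*Proof.* For a finite path $w$, let $P(w)$ be the product of its transition probabilities. If $w$ goes from $o$ to $o$ with $k$ returns, then
$$\mathbb P\big((X_0,\dots,X_{\sigma(u)})=w\big)=\mathbb P(K=k)\,P(w).\tag{7}$$

For $1\le i\le n$, an *$i$-loop* is a path from $x_i$ to $x_i$ inside $V_i=\{x_i,\dots,x_n\}$. Length zero is allowed. If $w$ visits $x_i$, consider the longest $i$-loop in $w$ that starts at the first visit to $x_i$. Call $w$ *$i$-reduced* if this loop has length zero or if $w$ avoids $x_i$.

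Deleting this loop gives an $i$-reduced path that still visits $x_i$. Conversely, any $i$-loop can be inserted at the first visit to $x_i$ of such a path, and the two operations are mutually inverse.

Neither operation changes the sequence of visits to $\{x_0,\dots,x_{i-1}\}$. That sequence determines $k$. For each $j<i$, it also determines whether $x_j$ is visited and whether the path is $j$-reduced.

Performing the deletions for $i=1,\dots,n$ in turn therefore gives a bijection
$$w\longleftrightarrow\big(\bar w,(\ell_i)_{i:\,x_i\in\bar w}\big).$$
Here $\bar w$ is any path from $o$ to $o$ that is $i$-reduced for all $i$, and each $\ell_i$ is an arbitrary $i$-loop. Moreover $P(w)=P(\bar w)\prod_iP(\ell_i)$. By (7), given $\bar w$ the loops are independent, and $\ell_i$ has law proportional to $P(\cdot)$ on $i$-loops.

Put $\epsilon_i=\mathbf 1\{x_i\in\bar w\}$. When $\epsilon_i=0$, sample $\ell_i$ independently from the same law. Then $\bar w,\ell_1,\dots,\ell_n$ are independent.

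Attach an independent standard exponential to each of the $|\ell_i|+1$ visits of $\ell_i$. Let $\mu_x\zeta_i(x)$ be the sum of those attached to $x$. Define $U(x_i)$ in the same way from the visits of $\bar w$ to $x_i$ other than the first, and put $U(o)=u$. Counting visits proves the first identity in law.

Let $\Delta_i$ be the restriction of $\Delta$ to $V_i$. For $\lambda:V\to[0,\infty)$, viewed also as a diagonal matrix, the Neumann series and Cramer's rule give
$$\sum_{i\text{-loops }\ell}P(\ell)\prod_{s=0}^{|\ell|}\frac{\mu_{\ell(s)}}{\mu_{\ell(s)}+\lambda_{\ell(s)}}=\mu_{x_i}(\Delta_i+\lambda)^{-1}(x_i,x_i)=\mu_{x_i}\frac{\det(\Delta_{i+1}+\lambda)}{\det(\Delta_i+\lambda)},$$
where the empty determinant is $1$. Dividing by the value at $\lambda=0$ gives $\mathbb Ee^{-\langle\lambda,\zeta_i\rangle}$. The product over $i$ telescopes to $\det\Delta_1/\det(\Delta_1+\lambda)$, which is the Laplace transform of $\frac12(\eta^2+\eta'^2)$. ∎

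### Proof of (2)

By rotational invariance, $\frac12(\eta^2-\eta'^2)\overset d=\eta\eta'$. So Jensen's inequality gives $[\chi]_p\le[\eta\eta']_p$, and (5) yields
$$\Big|[\mathcal L^u-u]_p-\sqrt{2u}\,[\eta]_p\Big|\le2[\eta\eta']_p.$$
It therefore suffices to prove $[\eta\eta']_p\lesssim[\mathcal L^u-u]_p$. Since $\mathcal L^{2u}$ is a sum of two copies of $\mathcal L^u$, we may assume $u\ge2$.

Use the coupling of Lemma 6 and let $q_i=\mathbb P(\epsilon_i=1)$. On $\{\epsilon_i=0\}$ we have $\mathcal L^u(x_i)\le\sum_j\zeta_j(x_i)$, and this sum has mean $g(x_i,x_i)\le1$. By Cauchy–Schwarz,
$$u=\mathbb E\mathcal L^u(x_i)\le1+\sqrt{q_i(u^2+2u)}.$$
Hence $q_i\ge1/8$.

Let $(\zeta_i')$ be an independent copy of $(\zeta_i)$. Both $U+\sum\epsilon_i\zeta_i$ and $U+\sum\epsilon_i\zeta_i'$ have the law of $\mathcal L^u$. Therefore
$$2[\mathcal L^u-u]_p\ge\Big[\sum\epsilon_i(\zeta_i-\zeta_i')\Big]_p\ge\Big[\sum q_i(\zeta_i-\zeta'_i)\Big]_p\ge\frac18\Big[\sum(\zeta_i-\zeta_i')\Big]_p\ge\frac18[\eta\eta']_p.$$
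The second inequality averages over $\epsilon$. The third is the contraction principle for independent symmetric vectors [10]. The last is Jensen's inequality, since $\sum(\zeta_i-\zeta_i')$ has the law of a sum of two independent copies of $\eta\eta'$. ∎

### Proof of (3)

The lower bound follows from (2) and Lemma 5(1) at time $\tau(T)$.

For the upper bound, moving the root to $z$ replaces $\eta,\eta'$ by $\eta-\eta_z,\eta'-\eta'_z$. This leaves $[\eta]_1$ unchanged and changes $[\eta\eta']_1$ by at most $2[\eta]_1$. We may therefore assume that the walk starts at the root.

Let $(\mathcal F_t)$ be the filtration of $Y$. For $t\le\tau(T)$, the Markov property gives
$$\mathbb E[\mathcal L^T\mid\mathcal F_t]=\mathcal L_t+g(Y_t,\cdot)+(T-\mathcal L_t(o))\mathbf 1.$$
Also $\Phi(g(y,\cdot))=\Phi(\mathbb E[\eta_y\eta])\le[\eta]_2$ for every $y$. Doob's inequality and (2) with $p=2$ give
$$\mathbb E\sup_{t\le\tau(T)}\Phi(\mathcal L_t)\le2[\mathcal L^T]_2+[\eta]_2\lesssim\sqrt T\,[\eta]_1+[\eta\eta']_1.\tag{8}$$

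Since $\tau(T)=\sum_x\mu_x\mathcal L^T(x)$, we have $\|\tau(T)\|_2\le\sqrt3\,Tm$. The Paley–Zygmund inequality gives $\mathbb P(\tau(T)\ge Tm/2)\ge1/12$.

The pieces of the walk on $[\tau(jT),\tau((j+1)T)]$, $j\ge0$, are i.i.d. On average at most $24$ pieces are needed to obtain two of duration at least $Tm/2$, and the pieces up to that point cover $[0,Tm]$. The triangle inequality, Wald's identity and (8) complete the proof. ∎

## 4. Proof of Theorem 4

Theorem 3 does not transfer directly to discrete time. Two vertices joined by a very heavy edge are visited alternately, and their discrete local times can differ by much less than $\sqrt R$. We first find many vertices where this does not happen.

For $S\subseteq V$ with $|S|\ge2$, let $P_S$ be the transition matrix of $X$ observed at its successive visits to $S$. This is the walk on the *trace network*, which has conductances $\mu_xP_S(x,y)$. The trace has the same vertex weights and the same effective resistances on $S$ as the original network.

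Put $\kappa_x=\mu_x(1-P_S(x,x))$. Call $x$ *good in $S$* if it has a *partner* $y\in S\setminus\{x\}$ with
$$\kappa_xR(x,y)\le4,\qquad1+P_S(x,x)-P_S(y,x)\ge\tfrac15.\tag{9}$$

**Lemma 7.** For $S$ as in Theorem 4, some $S'\subseteq S$ has at least $|S|/24$ vertices that are good in $S'$.

*Proof.* First let $k=|S|\ge3$. Let $y_x$ be a nearest point to $x$ in $S\setminus\{x\}$. Foster's theorem for the trace gives $\sum_x\kappa_xR(x,y_x)\le2k$. So at least $k/2$ vertices satisfy $\kappa_xR(x,y_x)\le4$. At least $k/6$ of these belong to one of the following three classes.

*Class 1: $P_S(y_x,x)\le1/2$.* Such an $x$ is good in $S$.

*Class 2: $P_S(y_x,x)>1/2\ge P_S(x,y_x)$.* Then $R(x,y_x)<2/\mu_{y_x}$, so $y_x$ is good in $S$ with partner $x$. The map $x\mapsto y_x$ is injective on this class, because each row of $P_S$ has at most one entry above $1/2$.

*Class 3: both probabilities exceed $1/2$.* Call $\{x,y_x\}$ a twin pair. Distinct twin pairs are disjoint, and there are at least $k/12$ of them. If $S'\subseteq S$ contains $x$ but not its twin, then $P_{S'}(x,x)>1/4$, so the second condition in (9) holds in $S'$ for any partner.

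If there are at least two twin pairs, let $S'$ consist of one vertex from each. By Foster's theorem in $S'$, at least half of its vertices are good. If there is only one pair, then $k\le12$. Take $S'=\{x,z\}$, with $x$ in the pair and $z\in S$ outside it. In this trace $\kappa_xR(x,z)=1$, so $x$ is good.

Finally let $S=\{x,y\}$ with $R(x,y)=1$. Then $\kappa_x=1$, and the second expression in (9) equals $2-1/\mu_x-1/\mu_y$. Choose a third vertex $z$. In the trace on $\{x,y,z\}$, let $\alpha,\beta,\beta'$ be the conductances of $xy,xz,yz$. By symmetry assume $\beta\ge\beta'$. We have $\alpha+\beta\beta'/(\beta+\beta')=1$ and $\beta+\beta'\ge1/R(x,z)\ge1$. Hence
$$\mu_x\ge\alpha+\beta=1+\frac{\beta^2}{\beta+\beta'}\ge\frac54.$$
Since $\mu_y\ge1$, the vertex $x$ is good. ∎

We now tilt the walk towards each good vertex, using the standard change of measure from Donsker–Varadhan large deviation theory. The point is that the resulting likelihood ratios are negatively correlated.

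**Lemma 8.** If $S$ has $k\ge1$ good vertices, there is a root $o\in S$ such that, for all $u\ge10^6$,
$$\mathbb E\,\Phi_S(L^u)\gtrsim\sqrt{u\log(k+1)}.$$

*Proof.* Let $o$ be a partner of some good vertex. Let $J$ be the set of good vertices other than $o$, so that $j=|J|\ge\max(1,k-1)$. The restriction of $L^u$ to $S$ is the corresponding field for the trace network. We work in that network and write $P=P_S$.

For $f\ge1$ with $f(o)=1$, multiply the conductance of each edge $yz$ by $f(y)f(z)$. The new vertex weights are $\mu_zf(z)Pf(z)$, and the new transition probabilities are $P(y,z)f(z)/Pf(y)$. Let $\mathbb Q_f$ be the law of $(X_0,\dots,X_{\sigma(u)})$ in the new network. By (7), its density with respect to the original law is
$$W_f=e^{-u\mu_o(Pf(o)-1)}\prod_{z\ne o}\Big(\frac{f(z)}{Pf(z)}\Big)^{\mu_zL^u(z)}.\tag{10}$$
Here and below, $L^u$ is normalised by the original weights.

Under $\mathbb Q_f$, the mean number of visits to $z$ is $u\mu_zf(z)Pf(z)$. Using $\log a\le a-1$, we obtain
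$$\mathbb E_{\mathbb Q_f}\log W_f\le u\sum_z\mu_zf(z)\big(f(z)-Pf(z)\big).\tag{11}$$

Put $H=10^6+\frac14\log j$. For $x\in J$ take
$$f_x=1+\theta_x\mathbf 1_x,\qquad\theta_x=\sqrt{H/(u\kappa_x)},$$
and write $W_x,\mathbb Q_x$ for $W_{f_x},\mathbb Q_{f_x}$.

*Negative correlation.* For $x\ne x'$ we have $f_xf_{x'}=f_x+f_{x'}-1$. Hence
$$P(f_xf_{x'})=Pf_x+Pf_{x'}-1\le Pf_x\,Pf_{x'}.$$
By (10), $W_xW_{x'}\le W_{f_xf_{x'}}$ pointwise, so
$$\mathbb E\,W_xW_{x'}\le1.\tag{12}$$

*Size of the density.* For $f=f_x$, the right side of (11) equals $u\theta_x^2\kappa_x=H$. Also $\mathbb E_{\mathbb Q_x}(\log W_x)_-=\mathbb E[W_x(\log W_x)_-]\le1$. Markov's inequality gives
$$\mathbb Q_x\big(W_x>e^{4(H+1)}\big)\le\tfrac14.$$
Note that $e^{4(H+1)}=C_0j$ with $C_0$ universal.

*Effect of the tilt.* Let $y$ be a partner of $x$, and abbreviate $\theta=\theta_x$ and $\rho=R(x,y)\le1$. Put $\hat L=L^u/(f_xPf_x)$, which is the local time field of the tilted network. Tilting can only decrease resistances. By (6) and Chebyshev's inequality, with $\mathbb Q_x$-probability at least $1-8/u-1/9\ge3/4$,
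$$\hat L(x)\ge u/2,\qquad|\hat L(x)-\hat L(y)|\le9\sqrt{u\rho}.$$

We have $L^u(x)=a\hat L(x)$ and $L^u(y)=b\hat L(y)$, where
$$a=(1+\theta)(1+\theta P(x,x)),\qquad b=1+\theta P(y,x).$$
By (9), $a-b\ge\theta/5$ and $\theta u\ge\frac12\sqrt{uH\rho}$. So on the event above,
$$L^u(x)-L^u(y)\ge\frac{\theta u}{10}-9(1+\theta)\sqrt{u\rho}\ge\frac{\theta u}{20}\ge\frac{\sqrt{uH\rho}}{40}.$$
The middle step uses $u,H\ge10^6$, which makes each of $9\theta\sqrt{u\rho}$ and $9\sqrt{u\rho}$ at most $\theta u/40$.

*Second moment.* Let $A=\{\Phi_S(L^u)\ge\sqrt{uH}/40\}$ and
$$Z=\mathbf 1_A\sum_{x\in J}W_x\mathbf 1\{W_x\le C_0j\}.$$
The previous two steps give $\mathbb EZ\ge j/2$, and (12) gives $\mathbb EZ^2\le(1+C_0)j^2$. Hence
$$\mathbb P(A)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac1{4(1+C_0)}.$$
Since $H\gtrsim\log(k+1)$, the lemma follows. ∎

To prove Theorem 4, apply Lemma 8 to the set $S'$ of Lemma 7 with $u=10^6T$. Then use $\Phi_{S'}\le\Phi_S$ and Lemma 5(1) at time $\sigma(u)$. ∎

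## 5. The function $\gamma$

This section uses only standard Gaussian methods. Put
$$M(a,\delta)=\mathbb E\max_{y\in B(a,\delta)}|\eta_y-\eta_a|,\qquad\Omega(\delta)=\sqrt{\delta\log N(\delta)}+\max_aM(a,\delta).$$
These quantities do not depend on the root. By symmetry of the Gaussian law, $M(a,\delta)\asymp\mathbb E\max_{B(a,\delta)}\eta$.

**Lemma 9.** The bounds (1) hold, $\gamma(\delta)\asymp\Omega(\delta)$ for $0<\delta\le1$, and $\mathbb E\,\Phi_\gamma(\eta)\lesssim1$.

*Proof. Step 1: $\Omega\lesssim\gamma$.* Let $\nu$ be any probability measure. The balls of radius $\delta/3$ around the points of a largest $\delta$-separated set are disjoint. One of them has mass at most $1/N(\delta)$, so $\max_xI_\nu(x,\delta)\gtrsim\sqrt{\delta\log N(\delta)}$.

Let $\nu'$ be the image of $\nu$ under a nearest-point map onto $B=B(a,\delta)$. For $y\in B$ we have $\nu'(B(y,s))\ge\nu(B(y,s/2))$, and $B$ has diameter at most $2\delta$. Thus $I_{\nu'}(y,\infty)\le\sqrt2\,I_\nu(y,\delta)$. By (4), $M(a,\delta)\lesssim\max_yI_\nu(y,\delta)$.

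*Step 2: one measure works at all scales.* For $2\le j\le|V|$, choose a $j$-point set $A_j$ minimising the covering radius $\rho_j=\max_x\min_{a\in A_j}R(x,a)$. By (4), for each $a\in A_j$ there is a probability measure $\nu_{j,a}$ with $I_{\nu_{j,a}}(x,\infty)\lesssim M(a,\rho_j)$ for all $x\in B(a,\rho_j)$. Since $\sum_{j\ge2}j^{-2}<1$, there is a probability measure
$$\nu\ge\sum_jj^{-3}\sum_{a\in A_j}\nu_{j,a}.$$

Given $x$ and $\delta$, take $j=N(\delta)$. A largest $\delta$-separated set has covering radius at most $\delta$, so $\rho_j\le\delta$. Choose $a\in A_j$ with $x\in B(a,\rho_j)$. Then
$$I_\nu(x,\delta)\le2\sqrt{3\delta\log j}+I_{\nu_{j,a}}(x,\infty)\lesssim\Omega(\delta).\tag{13}$$
This proves $\gamma\asymp\Omega$. If we use the unit mass at $a$ in place of $\nu_{j,a}$, every ball of radius $s$ gets mass at least $N(s)^{-3}$. This gives the upper bound in (1).

*Step 3: the Gaussian modulus.* We use the Garsia-type averaging argument, as in [1, 7], with the measure $\nu$ from (13). Let
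$$\Xi=\sum_{x,y}\nu(x)\nu(y)\exp\frac{(\eta_x-\eta_y)^2}{4R(x,y)},$$
with $0/0=0$. Then $\Xi\ge1$ and $\mathbb E\,\Xi\le\sqrt2$. Write $\bar\eta_A$ for the $\nu$-average of $\eta$ on $A$. If all distances between $A$ and $A'$ are at most $\rho$, Jensen's inequality gives
$$|\bar\eta_A-\bar\eta_{A'}|\le2\sqrt{\rho\log\frac{\Xi}{\nu(A)\nu(A')}}.$$

Let $x\ne y$ and $\delta=R(x,y)$. Apply this bound to the pair $B(x,\delta),B(y,\delta)$, and to consecutive balls in each of the sequences $B(x,2^{-k}\delta)$ and $B(y,2^{-k}\delta)$, $k\ge0$. Summing gives
$$|\eta_x-\eta_y|\lesssim I_\nu(x,\delta)+I_\nu(y,\delta)+\sqrt{\delta\log\Xi}\lesssim\gamma(\delta)\big(1+\sqrt{\log\Xi}\big).$$
Divide by $\gamma(\delta)$, maximise over $x,y$ and take expectations. ∎

## 6. Proof of Theorem 1

**Upper bounds.** Put $\Gamma=\sup_\delta\gamma(\delta)/\omega(\delta)$. Lemma 9 gives $\mathbb E\Phi_\omega(\eta)\lesssim\Gamma$ and $\mathbb E\|\eta\|_\infty\lesssim\gamma(1)$. Moreover,
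$$\Phi_\omega(\eta\eta')\le\|\eta\|_\infty\Phi_\omega(\eta')+\|\eta'\|_\infty\Phi_\omega(\eta).$$
Now apply (3) and Lemma 5(2).

**Lower bound.** Fix $\delta\le1$ and put $b=\omega(\delta)\Lambda_\omega(T)/\sqrt T$. By Lemma 9 it suffices to prove $\Omega(\delta)\lesssim b$.

*Step 1: packing numbers.* For $s\le\delta$, let $S$ be an $s$-separated set of size $N(s)$. If $N(s)=2$, take a pair at distance $1$. Since $\omega(s')/\sqrt{s'}$ is nonincreasing, $\Phi_S\le\omega(s)s^{-1/2}\Phi_\omega$. Theorem 4 gives
$$s\log N(s)\lesssim b^2\qquad(0<s\le\delta).\tag{14}$$
In particular $\delta\lesssim b^2$.

It remains to show that $M:=M(o,\delta)\lesssim b$ for an arbitrary vertex $o$, which we take as the root. We may assume that $B=B(o,\delta)$ is not $\{o\}$. Let
$$\Phi(f)=\max_{y\in B}|f(y)-f(o)|\le\omega(\delta)\Phi_\omega(f),\qquad L^*=\max_{y\in B}L^T(y).$$
By Lemma 5(1) at time $\sigma(T)$,
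$$\mathbb E\Phi(L^T)\le3\sqrt T\,b,\qquad\mathbb EL^*\le T+3\sqrt T\,b.\tag{15}$$

*Step 2: the effect of the holding times.* Let $D=\mathcal L^T-L^T$. At the root,
$$\mathbb E|D(o)|\le\sqrt{T/\mu_o}\le\sqrt{T\delta}\lesssim\sqrt T\,b.$$

List $B\setminus\{o\}$ as $z_1,z_2,\dots$ so that $s_j=1/\mu_{z_j}$ is nonincreasing. Then $s_j\le R(o,z_j)\le\delta$, and $\{z_1,\dots,z_j\}$ is $s_j$-separated. So $j+1\le N(s_j)^2$, and (14) gives
$$s_j\log(j+1)\lesssim b^2.$$

A sum of $n$ independent standard exponentials differs from $n$ by more than $\sqrt{2nv}+v$ with probability at most $2e^{-v}$ [13, §2.4]. Apply this at each $z_j$, conditionally on the discrete path, with $v=\xi\log(j+1)$ and $\xi\ge2$. Outside an event of conditional probability at most $2\sum_j(j+1)^{-\xi}\lesssim2^{-\xi}$, we get
$$\max_j|D(z_j)|\lesssim\xi\big(b\sqrt{L^*}+b^2\big).$$
Integrating over $\xi$ and using (15) gives $\mathbb E\Phi(D)\lesssim\sqrt T\,b+b^2$. Hence
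$$\mathbb E\Phi(\mathcal L^T)\lesssim\sqrt T\,b+b^2.\tag{16}$$

*Step 3: Gaussian comparison.* For this seminorm, $[\eta]_1=M$. Since $\mathbb E\eta_y^2\le\delta$ on $B$,
$$[\eta\eta']_1\ge[\chi]_1\ge\tfrac12(M^2-\delta).\tag{17}$$
Combining (2), (16), (17) and $\delta\lesssim b^2$, we find a universal $C\ge1$ with
$$\sqrt T\,M+M^2\le C(\sqrt T\,b+b^2).$$
This forces $M\le Cb$. ∎

**Remark.** For $\omega\equiv1$, Theorem 1 together with (3), (4) and (17) gives $\Lambda^c_\omega(T)\asymp\sqrt T\,\gamma(1)+\gamma(1)^2$ on every network with $|V|\ge3$. So the term $\gamma(1)$ in the last inequality of Theorem 1 is necessary. For $T\ll\gamma(1)^2$, the exact order in continuous time is given by (3). We do not determine the exact order in discrete time in that range.

## 7. Proof of Corollary 2

Two-vertex networks have $\gamma(\delta)\le2\sqrt\delta$, so they can be ignored when proving necessity.

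**(a)** If $\gamma_i\le A\omega$, Theorem 1 bounds $\Lambda_\omega(T)$ uniformly in $i$ for each $T\ge1$. Markov's inequality shows that $\omega$ is admitted. Conversely, if $\omega$ is admitted, Lemma 5(3) bounds $\Lambda_\omega(1)$ uniformly in $i$. Now use the lower bound in Theorem 1.

**(b), (c)** Each of these moduli satisfies $\int_0^\delta\omega(s)\,ds/s\le C_\omega\,\omega(\delta)$. By (1), the condition in (a) is then equivalent to a uniform bound on $\sqrt{\delta\log N_i(\delta)}/\omega(\delta)$. This is the stated condition in each case.

**(d)** Suppose $\omega:=\sup_i\gamma_i$ tends to $0$ at $0$. Since $\omega(s)/\sqrt s$ is nonincreasing, $\omega$ is finite everywhere and is a modulus. It is admitted by (a), and $\operatorname{osc}_\delta\le\omega(\delta)\Phi_\omega$ gives equicontinuity.

Conversely, assume equicontinuity and fix $\varepsilon>0$. By Lemma 5(3), there is $\delta>0$ with $\Lambda_{\operatorname{osc}_\delta}(1)\le4\varepsilon$ for all $i$. If $S_i$ is a largest $\delta$-separated set in $G_i$, then
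$$\operatorname{osc}_1f\le2\operatorname{osc}_\delta f+\sum_{x,y\in S_i}|f(x)-f(y)|.$$
Each seminorm in the sum has $\Lambda(1)\lesssim1$, by (3) and Lemma 5(2). Since $|S_i|$ is bounded, $\Lambda_{\operatorname{osc}_1}(1)\le A$ for some $A$ independent of $i$.

The modulus $\omega(s)=\varepsilon+A\sqrt{s/\delta}$ satisfies $\Phi_\omega\le\varepsilon^{-1}\operatorname{osc}_\delta+A^{-1}\operatorname{osc}_1$, so $\Lambda_\omega(1)\le5$. Theorem 1 gives $\gamma_i\lesssim\omega$ with a universal constant. Hence $\limsup_{s\to0}\sup_i\gamma_i(s)\lesssim\varepsilon$, and $\varepsilon$ was arbitrary.

**(e)** Given $\delta$, choose a graph whose resistance diameter before scaling is at least $1/\delta$. After scaling, adjacent vertices are at distance at most $\delta$. Take a path between vertices $x,y$ with $R(x,y)=1$. Along it, $R(x,\cdot)$ takes a value in $[2j\delta,(2j+1)\delta]$ for every integer $0\le j\le1/(2\delta)$. Therefore $N_i(\delta)\ge\max(2,1/(2\delta))$. By (1), $\sup_i\gamma_i(\delta)\gtrsim\omega_0(\delta)$, and (a) finishes the proof. ∎
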